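# Sharp weak-coupling asymptotics for planar Schrödinger operators with measure potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest eigenvalue of $-\Delta-\alpha\mu$ in $L^2(\mathbb R^2)$ as $\alpha\to0+$, for an arbitrary finite signed measure $\mu$ whose total variation is form bounded. For positive total mass we identify the second term of the asymptotics without any moment assumption. Under logarithmic moment assumptions we obtain the higher terms and an explicit tail correction. For $\mu\ge0$ we give necessary and sufficient conditions for the Kondej–Lotoreichik asymptotics and for uniqueness of the eigenvalue. For total mass zero, Simon's law holds if and only if $\mu$ has finite energy. We also sharpen the eigenfunction asymptotics.

## 1. Setting and previous results

Let $\mu$ be a real Borel measure on $\mathbb R^2$ and let $\nu=|\mu|$. We call $\mu$ **admissible** if $\nu$ is finite and, for some $A$,
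$$\int|u|^2d\nu\le A\|u\|_{H^1}^2,\qquad u\in C_c^\infty(\mathbb R^2).\tag{1}$$
Restriction then extends to a bounded map $J:H^1\to L^2(\nu)$, which is still restriction on continuous functions. We write $u$ for $Ju$.

For $0<\alpha<1/A$, the form $\|\nabla u\|^2-\alpha\int|u|^2d\mu$ on $H^1$ defines a self-adjoint operator $H_\alpha\ge-\alpha A$. Put $\lambda(\alpha)=\inf\operatorname{spec}H_\alpha$. Let $\gamma$ be Euler's constant, let $\ln^\pm=\max(\pm\ln,0)$, and set
$$m=\mu(\mathbb R^2),\quad t_x=\ln^+|x|,\quad \tau_x=1+t_x,\quad T(s)=\nu(\{|x|>e^s\}),\quad M_q=\int\tau^q\,d\nu .$$

The best previous results that I know are the following.

* **Simon [S].** Let $\mu=V\,dx\neq0$ with $V\in L^{1+\delta}$ and $(1+|x|^\delta)V\in L^1$. For small $\alpha$ there is exactly one negative eigenvalue if $m\ge0$, and none if $m<0$. Moreover $\ln|\lambda|\sim-4\pi/(\alpha m)$ if $m>0$, and $\ln|\lambda|\sim-c/\alpha^2$ with $c>0$ if $m=0$.

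* **Kondej and Lotoreichik [KL].** Let $\mu\ge0$ be a nonzero, compactly supported Kato-class measure. For small $\alpha$ the negative eigenvalue is unique, and
$$\lambda(\alpha)=-(C_\mu+o(1))e^{-4\pi/(\alpha m)},\qquad C_\mu=4\exp\Big(-2\gamma-\frac2{m^2}\iint\ln|x-y|\,d\mu\,d\mu\Big).\tag{2}$$
They also find the eigenfunction up to an $L^2$ error $O(\alpha)$. (The arXiv version has $+2\gamma$, owing to a sign slip in the expansion of $K_0$.)

* **Behrndt, Holzmann, Siegl and Weber [BHSW].** For $V\in L^1\cap L^{1+\delta}$ with $M_2<\infty$ and $m>0$, formula (2) holds with error $O(\alpha)$. They also treat complex $V$, which we do not.

* **Behrndt, Siegl and Weber [BSW].** Let $V\in L^1$ with $m>0$ and $\iint_{|x-y|<e}|V(x)V(y)|\ln^2|x-y|<\infty$, and let $M_s<\infty$ for some $s\in[0,1)$. Then there is an eigenvalue with $\ln|\lambda|=-4\pi/(\alpha m)+o(\alpha^{s-1})$. They give examples where uniqueness fails. They also remark that for $s\ge1$ the second term and the case $m=0$ can be treated.

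All these potentials are admissible; see [KL, §2] and [BSW, §2]. So is the critical Hardy potential $1_{|x|<1/2}(|x|\ln|x|)^{-2}$, which belongs to none of these classes.

## 2. Results

Throughout, $\mu$ is admissible and $\alpha\to0+$. When $m>0$ we put
$$\Lambda=\frac{2\pi}{\alpha m},\qquad P(\Lambda)=\int_0^\Lambda\Big(1-\frac s\Lambda\Big)\mu(\{|x|>e^s\})\,ds .$$

**Theorem 1 (second term).** *Let $m>0$. For small $\alpha$, $\lambda(\alpha)$ is a simple isolated negative eigenvalue.*

*(a) Without further assumptions,*
$$\ln|\lambda(\alpha)|=-\frac{4\pi}{\alpha m}-\frac4mP(\Lambda)+\rho(\alpha),\qquad \rho(\alpha)=O\Big(1+\int_0^\Lambda T(s)^2ds\Big).$$

*(b) If $T\in L^2(0,\infty)$, for instance if $M_{1/2}<\infty$, then*
$$\rho(\alpha)\to\ln4-2\gamma+\frac2{m^2}\iint\big(t_x+t_y-\ln|x-y|\big)\,d\mu\,d\mu ,$$
*and the integral converges absolutely.*

*(c) If $M_1<\infty$, then (2) holds.*

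*(d) If $\mu\ge0$ and $M_1=\infty$, then $P(\Lambda)\to\infty$ and $\rho=o(P(\Lambda))$. Hence, for $\mu\ge0$, the quantity $|\lambda(\alpha)|e^{4\pi/(\alpha m)}$ has a positive limit **if and only if** $M_1<\infty$.*

If $M_s<\infty$ with $0\le s<1$, then $\int_0^\Lambda T=o(\Lambda^{1-s})$, so (a) contains the asymptotics of [BSW]. It also identifies their remainder. For example, let $\mu\ge0$ and $T(s)\sim cs^{-p}$. If $0<p<1$, the second term is asymptotic to $-\frac{4c\,\Lambda^{1-p}}{m(1-p)(2-p)}$. If $p=1$, then $|\lambda|=\alpha^{4c/m+o(1)}e^{-4\pi/(\alpha m)}$.

For positive Radon measures, admissibility cannot be weakened. Condition (1) is necessary for semiboundedness. If the mass is infinite, Theorem 1 applied to restrictions of $\mu$ gives $\alpha\ln|\lambda|\to0$.

If $M_2<\infty$, the operator $Rf(x)=-\frac1{2\pi}\int\ln|x-y|f(y)\,d\mu(y)$ is bounded on $L^2(\nu)$ (see §5). Thus
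$$m_\alpha=\sum_{j\ge0}\alpha^j\int R^j1\,d\mu$$
is analytic near $\alpha=0$, with $m_0=m$.

**Theorem 2 (all orders).** *Let $m>0$ and $M_q<\infty$ for some real $q\ge2$. Then*
$$\delta(\alpha):=\ln|\lambda(\alpha)|+\frac{4\pi}{\alpha m_\alpha}-\ln4+2\gamma=-\frac\alpha\pi\int(t_x-\Lambda)_+^2\,d\mu(x)+O(\alpha^q).\tag{3}$$
*In particular, $\delta(\alpha)=o(\alpha^{q-1})$. If also $\mu\ge0$ and $p>2$, then $\delta(\alpha)=O(\alpha^{p-1})$ **if and only if** $T(s)=O(s^{-p})$.*

**Theorem 3 (uniqueness).** *Let $\mu\ne0$.*

*(a) If $m\ge0$, then $\lambda(\alpha)$ is a negative eigenvalue for all small $\alpha$.*

*(b) Suppose $\mu_+(\{|x|>r\})=O(1/\ln r)$. For small $\alpha$, counting multiplicity, there is exactly one negative eigenvalue if $m\ge0$, and none if $m<0$.*

*(c) If $\mu\ge0$ and the condition in (b) fails, there are infinitely many negative eigenvalues for every small $\alpha$.*

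Define the energy
$$\mathcal I=\sup_{0\ne v\in C_c^\infty}\frac{|\int v\,d\mu|^2}{\|\nabla v\|^2}.$$

**Theorem 4 (zero mass).** *Let $m=0$ and $\mu\neq0$.*

*(a) If $\mathcal I<\infty$, then $\alpha^2\ln|\lambda(\alpha)|\to-4\pi/\mathcal I$.*

*(b) If $\mathcal I=\infty$, then $\limsup\alpha^2\ln|\lambda(\alpha)|=0$. Thus Simon's law holds **if and only if** $\mathcal I<\infty$.*

*(c) There is no universal lower bound on $|\lambda|$. For every function $\varphi>0$ there are an admissible $\mu$ with $m=0$ and a sequence $\alpha_n\to0$ such that $0<|\lambda(\alpha_n)|\le\varphi(\alpha_n)$.*

**Theorem 5 (eigenfunction).** *Let $m>0$ and $k=|\lambda(\alpha)|^{1/2}$. A suitably chosen normalized ground state $\psi_\alpha$ satisfies*
$$\big\|\psi_\alpha-\pi^{-1/2}kK_0(k|\cdot|)\big\|_{L^2}=o(\alpha).$$
*If $\int|x|^2d\nu<\infty$, the error is $O(\alpha^{-1/2}e^{-2\pi/(\alpha m)})$.*

**What is new.** Apart from the larger class of potentials, the main new statements are Theorem 1(a), (b), (d), the remainder formula and criterion in Theorem 2, Theorem 4, and the rates in Theorem 5.

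Some parts have precursors. For the potentials of [BSW], Theorem 1(c) is anticipated by their remark. Higher-order expansions for rapidly decaying potentials are classical [H], and anomalous second terms in dimension one appear in [BGS]. The tail condition in Theorem 3 is the classical Hardy-inequality condition in the variable $\ln|x|$. Together with integrability conditions on annuli, it also underlies the eigenvalue bounds of [GN, Sh]; here only (1) is needed.

The idea of splitting off a rank-one singularity is Simon's. We split it off orthogonally with respect to the energy form. The remaining kernel is then controlled by $\min(\tau_x,\tau_y)$ instead of $\tau_x+\tau_y$, which is what gives the sharp conditions.

## 3. Reduction to a scalar equation

We may work with real functions. The norms of $L^2(dx)$ and $L^2(\nu)$ are $\|\cdot\|$ and $\|\cdot\|_\nu$. Constants may depend on $\mu$. Let $\sigma$ be normalized arc length on the unit circle, and put
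$$\mathcal E[u]=\|\nabla u\|^2+k^2\|u\|^2,\qquad G_k(x)=\frac1{2\pi}K_0(k|x|).$$

**Lemma 1.** *(a) For $f\in L^2(\nu)$, the function $u=G_k*(f\mu)$ lies in $H^1$ and satisfies $\mathcal E(u,v)=\int fv\,d\mu$ for all $v\in H^1$. Its trace $Ju$ is given $\nu$-a.e. by the convolution integral. The kernels $G_k(x-y)$ and $\ln^-|x-y|$ define bounded operators on $L^2(\nu)$.*

*(b) For $u\in H^1$, the function $\bar u=\sigma*u$ is bounded and continuous, $\|\nabla\bar u\|\le\|\nabla u\|$, and $\|u-\bar u\|_\nu\le C\|\nabla u\|$.*

*(c) For small $\alpha$, the negative spectrum of $H_\alpha$ is discrete.*

*Proof.* (a) This is standard; compare [BEKS]. By linearity assume $f\mu\ge0$. By (1), $f\mu\in H^{-1}$, which gives the first assertion. The continuous functions $e^{\varepsilon(\Delta-k^2)}u$ converge to $u$ in $H^1$ as $\varepsilon\downarrow0$, and they increase pointwise to the convolution integral. This identifies $Ju$. Hence $G_k(x-y)$ is the kernel of $JJ^*$, the adjoint being taken with respect to $\mathcal E$. Finally, $\ln^-|x|\le CG_1(x)$.

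(b) The first assertion holds because $\sigma\in H^{-1}$. Convolution with $\sigma$ is the Fourier multiplier $J_0(|p|)$, and this Bessel function satisfies $|J_0|\le1$ and $(1+|p|^2)(1-J_0(|p|))^2\le C|p|^2$. Now apply (1).

(c) Let $u_n\rightharpoonup0$ in $H^1$. Then $\bar u_n\to0$ boundedly and pointwise, hence in $L^2(\nu)$. By (b),
$$\liminf\Big(\|\nabla u_n\|^2-\alpha\int u_n^2d\mu\Big)\ge0$$
for all $\alpha$ below a fixed threshold. This excludes singular Weyl sequences at negative energies. ∎

From now on we parametrize $k$ by
$$k=2e^{-\gamma-L},\qquad L\ge2 .$$
Put $\Phi(s)=K_0(s)+\ln(s/2)+\gamma$. The standard asymptotics of $K_0$ give $|\Phi(s)|\le Cs$ and $\Phi(s)=\ln^+s+O(1)$ on $(0,\infty)$. Therefore, uniformly in $x$ and $L$,
$$2\pi G_k(x)=L-\ln|x|+\Phi(k|x|)=\ln^-|x|+(L-t_x)_++O(1).\tag{4}$$

Let $g=I_0(k)K_0(k)/(2\pi)$ and $h=g^{-1}G_k*\sigma$. Explicitly,
$$h(x)=\frac{I_0(k|x|)}{I_0(k)}\quad(|x|\le1),\qquad h(x)=\frac{K_0(k|x|)}{K_0(k)}\quad(|x|\ge1).$$
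Thus $0<h\le1$, $|\nabla h|\le C/L$, and
$$2\pi g=L(1+O(k^2)),\qquad Lh(x)=(L-t_x)_++e_L(x),\tag{5}$$
where $e_L$ is uniformly bounded and tends to $0$ pointwise as $L\to\infty$.

We have $\mathcal E(h,u)=g^{-1}\int u\,d\sigma$. So $\mathcal E[h]=1/g$, and the $\mathcal E$-orthogonal complement of $h$ is
$$X=\Big\{w\in H^1:\int w\,d\sigma=0\Big\}.$$
The projection of $G_k*(f\mu)$ onto $X$ is $\int\Gamma_L(\cdot,y)f(y)\,d\mu(y)$, where
$$\Gamma_L(x,y)=G_k(x-y)-g\,h(x)h(y).$$
Consequently, for every admissible measure $\mu$ and every $f\in L^2(|\mu|)$,
$$\sup_{0\ne w\in X}\frac{(\int wf\,d\mu)^2}{\mathcal E[w]}=\iint\Gamma_L(x,y)f(x)f(y)\,d\mu\,d\mu .\tag{6}$$
Define
$$\beta_L(\mu)=\sup_{0\ne w\in X}\frac{|\int w^2d\mu|}{\mathcal E[w]}\le\beta_L(\nu).$$

**Lemma 2.** *(a) For $x\ne y$, $2\pi\Gamma_L(x,y)\to t_x+t_y-\ln|x-y|$ as $L\to\infty$, and*
$$|\Gamma_L(x,y)|\le C\big(\ln^-|x-y|+\min(\tau_x,\tau_y,L)\big).\tag{7}$$

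*(b) $\beta_L(\nu)=o(L)$. If $T(s)=O(1/s)$, then $\sup_L\beta_L(\nu)<\infty$.*

*(c) For $w\in X$, $\bar w(x)^2\le C\min(\tau_x,L)\,\mathcal E[w]$.*

*Proof.* (a) The limit follows from (4) and (5). These formulas also give
$$2\pi\Gamma_L=\ln^-|x-y|+\big[(L-t_{x-y})_+-(L-t_x)_+\big]+(L-t_x)_+\min(t_y/L,1)+O(1).$$
Since $|t_{x-y}-t_x|\le t_y+\ln2$, the second and third terms are each at most $\min(\tau_y,L)$ in modulus. Symmetry of $\Gamma_L$ yields (7).

(b) By (6) and duality, $\beta_L(\nu)$ is the norm of the operator with kernel $\Gamma_L$ on $L^2(\nu)$. The first kernel on the right of (7) gives a bounded operator by Lemma 1. The second has Hilbert–Schmidt norm $o(L)$, by dominated convergence.

If $T(s)=O(1/s)$, then $\nu(\{\tau>s\})\le C/s$ for all $s>0$, and
$$\int\min(\tau_x,\tau_y)\tau_y^{1/2}d\nu(y)\le C\int_0^{\tau_x}s^{-1/2}ds+C\tau_x\int_{\tau_x}^\infty s^{-3/2}ds\le C\tau_x^{1/2}.$$
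Schur's test with weight $\tau^{1/2}$ gives the uniform bound.

(c) Apply (6) and (7) to the translate of $\sigma$ centred at $x$, with $f=1$. ∎

Put $Q[u]=\mathcal E[u]-\alpha\int u^2d\mu$, which is the form of $H_\alpha+k^2$, and
$$a_L=\int h^2d\mu,\qquad b_L=\sup_{0\ne w\in X}\frac{(\int hw\,d\mu)^2}{\mathcal E[w]}\le\nu(\mathbb R^2)\beta_L(\nu).$$

**Lemma 3.** *Suppose $\alpha\beta_L(\mu)\le\frac12$. Then*
$$D:=\min_{w\in X}Q[h+w]=\frac1g-\alpha a_L-\alpha^2b_L\big(1+O(\alpha\beta_L(\mu))\big),\tag{8}$$
*and $\lambda(\alpha)<-k^2$ if and only if $D<0$. If $-k^2$ is an eigenvalue, then it is simple, $D=0$, and the minimizer $h+w$ is an eigenfunction.*

*Proof.* On $X$, the form $Q$ lies between $(1-\alpha\beta_L(\mu))\mathcal E$ and $(1+\alpha\beta_L(\mu))\mathcal E$. Moreover,
$$Q[h+w]=g^{-1}-\alpha a_L-2\alpha\int hw\,d\mu+Q[w].$$
Minimizing gives (8). Every $u\notin X$ is a multiple of some $h+w$, so $Q\ge0$ if and only if $D\ge0$.

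An eigenfunction for $-k^2$ cannot lie in $X$, which has codimension one. Hence the eigenvalue is simple. When the eigenfunction is normalized as $h+w$, $w$ is a critical point of the strictly convex functional above. It is therefore the minimizer, and $D=Q[h+w]=0$. ∎

## 4. Proof of Theorem 1

First take $L=\theta\Lambda$ with $\theta>0$ fixed. By Lemma 2, $\alpha\beta_L(\nu)\to0$ and $\alpha b_L\to0$. Also $a_L\to m$. So (8) gives $D/\alpha\to m(\theta^{-1}-1)$.

Using this for $\theta<1$ and for $\theta>1$, Lemma 3 shows that $\lambda(\alpha)=-k^2$ for a parameter $L=L(\alpha)$ with $L/\Lambda\to1$. By Lemmas 1(c) and 3, $\lambda(\alpha)$ is a simple isolated eigenvalue, and $D=0$ at this $L$. Note that
$$\ln|\lambda|=\ln4-2\gamma-2L.\tag{9}$$

By (5), dominated convergence and Fubini's theorem,
$$La_L=L\int(1-t_x/L)_+^2\,d\mu+o(1)=Lm-2P(L)+o(1).$$
Multiplying the equation $D=0$ by $L/(\alpha m)$ therefore gives
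$$L=\Lambda+\frac2mP(L)-\Big(\frac{2\pi}{m^2}+o(1)\Big)b_L+o(1).\tag{10}$$

Put $N_j(s)=\int_0^sT^j$ for $j=1,2$. Since $T$ is nonincreasing, $N_j(2s)\le2N_j(s)$. We also have
$$|P|\le N_1,\qquad |P'(s)|\le N_1(s)/s,\qquad N_2\le CN_1,\qquad N_1(s)^2\le sN_2(s).$$
Since $\iint\min(t_x,t_y,L)\,d\nu\,d\nu=N_2(L)$, formulas (6) and (7) give $b_L\le C(1+N_2(\Lambda))$. By (10), $|L-\Lambda|\le C(1+N_1(\Lambda))$. Hence
$$|P(L)-P(\Lambda)|\le C\,\frac{(1+N_1(\Lambda))N_1(\Lambda)}{\Lambda}\le C(1+N_2(\Lambda)).\tag{11}$$
Formulas (9)–(11) prove (a).

If $T\in L^2$, then $N_1(\Lambda)=o(\Lambda^{1/2})$, so the middle term of (11) tends to $0$. Also $\min(\tau_x,\tau_y)$ is $\nu\otimes\nu$-integrable. (This integrability is equivalent to $T\in L^2$, and it follows from $M_{1/2}<\infty$.) By (6), Lemma 2(a) and dominated convergence,
$$2\pi b_L\to\iint(t_x+t_y-\ln|x-y|)\,d\mu\,d\mu .$$
This proves (b).

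If $M_1<\infty$, then $T\in L^1\cap L^2$ and $P(\Lambda)\to\int t\,d\mu$. The term $-\frac4mP$ then cancels the contribution of $t_x+t_y$ in (b), which proves (c).

If $\mu\ge0$ and $M_1=\infty$, then $P(\Lambda)\ge\frac12N_1(\Lambda/2)\ge\frac14N_1(\Lambda)\to\infty$. Moreover $N_2=o(N_1)$, because $T\to0$. This proves (d). ∎

## 5. Proof of Theorem 2

Let $L=L(\alpha)$ be as in §4, and put $L_*=2\pi/(\alpha m_\alpha)$.

**Step 1: an exact identity.** Let $W=L^2(\tau^{q-2}\nu)$ and
$$\kappa(x,y)=\ln^-|x-y|+\tau_x+\tau_y .$$
The operator $f\mapsto\int\kappa(\cdot,y)f(y)\,d\nu(y)$ is bounded on $L^2(\nu)$ and on $W$. For the first summand, use Lemma 1 and the comparability of $\tau_x$ and $\tau_y$ when $|x-y|\le1$. For the other two, use $\tau\in W\subset L^2(\nu)$.

Let $R_L$ be the operator with kernel $G_k(x-y)-L/(2\pi)$ with respect to $\mu$. By (4), the kernels of $R$ and $R_L$ are bounded in modulus by $C\kappa$. So both operators are bounded on both spaces, uniformly in $L$. In particular $L_*=\Lambda+O(1)$. By Theorem 1(c), also $L=\Lambda+O(1)$.

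The trace $f$ of the ground state is nonzero and satisfies $f=\alpha G_k*(f\mu)$. Since $1-\alpha R_L$ is invertible, $\int f\,d\mu\ne0$, and we normalize this integral to be $1$. Put $f_*=\frac{\alpha L_*}{2\pi}(1-\alpha R)^{-1}1$. Then
$$f=\frac{\alpha L}{2\pi}+\alpha R_Lf,\qquad f_*=\frac{\alpha L_*}{2\pi}+\alpha Rf_*,\qquad\int f\,d\mu=\int f_*\,d\mu=1.\tag{12}$$
Integrate the first equation against $f_*\mu$ and the second against $f\mu$, and subtract. By (4),
$$L_*-L=\iint\Phi(k|x-y|)f_*(x)f(y)\,d\mu\,d\mu .\tag{13}$$

**Step 2: localization.** Let $Y=\{t>L/2\}$. Since $M_q<\infty$,
$$\|1_Y\|_\nu=O(\alpha^{q/2}),\qquad\|\tau1_Y\|_\nu=O(\alpha^{q/2-1}).\tag{14}$$
By (12) and the Neumann series, each $\phi\in\{f,f_*\}$ is a bounded constant plus a function of $W$-norm $O(\alpha)$. Hence
$$\|\phi1_Y\|_\nu=O(\alpha^{q/2}),\qquad\int_Y|\phi|\,d\nu=O(\alpha^q),\qquad\int_Y\tau|\phi|\,d\nu=O(\alpha^{q-1}).\tag{15}$$

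The kernel in (13) has the following size:

* it is $O(e^{-L/2})$ on $Y^c\times Y^c$;
* it is $O(\tau_x+\tau_y)$ on $Y\times Y$;
* it equals $(t_x-L)_++O(1)$ on $Y\times Y^c$, and symmetrically on $Y^c\times Y$.

Using (15) and $\int_{Y^c}\phi\,d\mu=1+O(\alpha^q)$, we get
$$L_*-L=\int(t-L)_+(f_*+f)\,d\mu+O(\alpha^q).\tag{16}$$

**Step 3: the functions on $Z=\{t>L\}$.** By (12),
$$f(x)=\alpha\int G_k(x-y)f(y)\,d\mu(y),$$
$$f_*(x)-\frac\alpha{2\pi}(L_*-t_x)=\frac\alpha{2\pi}\int(t_x-\ln|x-y|)f_*(y)\,d\mu(y).$$
On $Z\times Y^c$ we have $|y|\le|x|/2$ and $k|x|\ge1$, so both kernels are $O(1)$. On $Z\times Y$ both are $O(\kappa)$, because $L<t_x$. By (14) and (15), both right-hand sides have norm $O(\alpha^{q/2+1})$ in $L^2(Z,\nu)$.

Insert this into (16), and use Cauchy–Schwarz and (14):
$$L_*-L=\frac\alpha{2\pi}\int(t-L)_+(L_*-t)\,d\mu+O(\alpha^q).$$
The integrand equals $-(t-\Lambda)_+^2+O(\tau1_Y)$, and $\int_Y\tau\,d\nu=O(\alpha^{q-1})$. Together with (9), this proves (3). The bound $\delta=o(\alpha^{q-1})$ follows from $(t-\Lambda)_+^2\le\Lambda^{2-q}t^q1_{t>\Lambda}$.

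**Step 4: the criterion.** Let $\mu\ge0$. If $T(s)=O(s^{-p})$, choose $q\in[2,p)$ with $q>p-1$. Then $M_q<\infty$, and
$$\int(t-\Lambda)_+^2d\mu=2\int_\Lambda^\infty(s-\Lambda)T(s)\,ds=O(\Lambda^{2-p}).$$
So (3) gives $\delta=O(\alpha^{p-1})$.

Conversely, let $\delta=O(\alpha^{p-1})$. The integral in (3) is at least $\Lambda^2T(2\Lambda)$. Hence $T(s)=O(s^{-p}+s^{-q-1})$ whenever $q\ge2$ and $M_q<\infty$. If $q+1\ge p$, we are done. Otherwise $M_{q+1/2}<\infty$, and we repeat the argument. The process ends after finitely many steps. ∎

## 6. Proof of Theorem 3

(a) We use a familiar type of trial function; compare [GJ]. Let
$$\eta_S=\begin{cases}1,&t\le S/2,\\ \cos\big(\frac\pi2\log_2(2t/S)\big),&S/2\le t\le S,\\ 0,&t\ge S.\end{cases}$$
Then $\|\nabla\eta_S\|^2=c/S$ with an absolute constant $c$. Fix $v\in C_c^\infty$. For large $S$, the function $u=\eta_S+\varepsilon v$ satisfies
$$\|\nabla u\|^2-\alpha\int u^2d\mu=\frac cS+\varepsilon^2\|\nabla v\|^2-\alpha\int(\eta_S^2+2\varepsilon v+\varepsilon^2v^2)\,d\mu.\tag{17}$$
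Choose $v$ with $\int v\,d\mu>0$, then $\varepsilon>0$ small, and then $S$ large. Since $\int\eta_S^2d\mu\to m\ge0$, the expression (17) becomes negative. Now apply Lemma 1(c).

(b) By Lemma 2, $B=\sup_L\beta_L(\mu_+)$ is finite. If $\alpha B<1$, then $Q\ge0$ on $X$ for every $L$. Letting $L\to\infty$ shows that the form of $H_\alpha$ is nonnegative on $X$. So there is at most one negative eigenvalue, and (a) settles the case $m\ge0$.

If $m<0$, replace $\mu$ by the larger measure $\mu_+-1_{|x|<r}\mu_-$, with $r$ so large that its mass $m'$ is still negative. For this measure $\beta_L$ and $b_L$ are bounded, and $a_L\le m'/2$ for $L\ge L_0$. By (8), there is $\alpha_0>0$ such that $D>0$ for all $\alpha\le\alpha_0$ and $L\ge L_0$. Hence $H_\alpha\ge0$.

(c) There are arbitrarily large $s$ with $\alpha sT(s)>4\pi$. Let $u$ be the continuous piecewise linear function of $t$ that vanishes outside $[s/2,2S]$ and equals $1$ on $[s,S]$. Its form value is at most
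$$\frac{4\pi}s+\frac{2\pi}S-\alpha\big(T(s)-T(S)\big),$$
which is negative for large $S$. We can choose infinitely many such functions with disjoint supports. The min–max principle and Lemma 1(c) finish the proof. ∎

## 7. Proof of Theorem 4

**(a)** Since $\mathcal I<\infty$, the Riesz theorem gives $F\in L^2(\mathbb R^2;\mathbb R^2)$ with
$$\int u\,d\mu=\int F\cdot\nabla u\,dx\tag{18}$$
for all $u\in C_c^\infty$, and hence for all $u\in H^1$. We estimate the three quantities in (8) as $L\to\infty$.

*The quantity $\beta_L(\mu)$.* Let $w\in X$ with $\mathcal E[w]=1$. By Lemma 2(c) and dominated convergence, uniformly in $w$,
$$\|\bar w\|_\nu^2+\|\bar wF\|^2\le C\int\min(\tau,L)\,(d\nu+|F|^2dx)=o(L).\tag{19}$$
Apply (18) to $\bar w^2\in H^1$, and use Lemma 1(b):
$$\Big|\int w^2d\mu\Big|\le2\|\bar wF\|+2\|\bar w\|_\nu\|w-\bar w\|_\nu+\|w-\bar w\|_\nu^2=o(L^{1/2}).$$
Thus $\beta_L(\mu)=o(L^{1/2})$.

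*The quantity $a_L$.* Since $|\nabla h|\le C/L$ and $\|\nabla h\|^2\le1/g$, we have for every $r$
$$\int|F||\nabla h|\,dx\le C_rL^{-1}+C\|F1_{|x|>r}\|L^{-1/2}.$$
By (18), both $a_L$ and $\int h\,d\mu$ are therefore $o(L^{-1/2})$.

*The quantity $b_L$.* For $w$ as above, apply (18) to $(1-h)\bar w$. By (19) and dominated convergence, uniformly in $w$,
$$\Big|\int(1-h)w\,d\mu\Big|\le\|1-h\|_\nu\|w-\bar w\|_\nu+\|(1-h)F\|+\|\bar wF\|\,\|\nabla h\|=o(1).$$
By orthogonality,
$$\sup_{0\ne w\in X}\frac{(\int w\,d\mu)^2}{\mathcal E[w]}=\sup_{0\ne u\in H^1}\frac{(\int u\,d\mu)^2}{\mathcal E[u]}-g\Big(\int h\,d\mu\Big)^2.$$
The first term on the right increases to $\mathcal I$, and the second tends to $0$. Hence $b_L\to\mathcal I$.

Now take $L=2\pi\theta/\alpha^2$ with $\theta>0$ fixed. Then $\alpha\beta_L(\mu)\to0$, and (8) gives $D/\alpha^2\to\theta^{-1}-\mathcal I$. By Lemma 3, the parameter $L(\alpha)$ of the ground state satisfies $\alpha^2L(\alpha)\to2\pi/\mathcal I$. Formula (9) gives (a).

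**(b)** Since $|\lambda|\le\alpha A<1$, the upper limit is at most $0$. Suppose it is negative, so that $|\lambda(\alpha)|\le e^{-5d/\alpha^2}$ for some $d>0$ and all small $\alpha$. We show that $\mathcal I<\infty$.

For large $S$, put $\alpha=(d/S)^{1/2}$. Every $u\in H^1$ with $|u|\le2$ and support in $\{t\le2S\}$ has $\|u\|^2\le4\pi e^{4S}$. Hence
$$\|\nabla u\|^2-\alpha\int u^2d\mu\ge-4\pi e^{-S}.\tag{20}$$

The function $(\eta_{2S}^2-\eta_S^2)^{1/2}$ equals $\sin(\frac\pi2\log_2(2t/S))$ for $S/2\le t\le S$, equals $\eta_{2S}$ for $S\le t\le2S$, and vanishes elsewhere. Its Dirichlet integral is $O(1/S)$. So (20) gives
$$\int(\eta_{2S}^2-\eta_S^2)\,d\mu\le CS^{-1/2}$$
for all large $S$. Sum this over $S,2S,4S,\dots$ and use $m=0$:
$$-\int\eta_S^2\,d\mu\le CS^{-1/2}\le C'\alpha .$$

Now fix $v\in C_c^\infty$ and apply (20) to $u=\eta_S+\alpha v$. Use (17), divide by $\alpha^2$, and let $S\to\infty$. This gives
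$$2\int v\,d\mu-\|\nabla v\|^2\le c/d+C'.$$
The right side does not depend on $v$, and the supremum of the left side is $\mathcal I$. Thus $\mathcal I<\infty$.

**(c)** Let $\sigma_r$ be normalized arc length on $\{|x|=r\}$. On that circle, $G_k*\sigma_r=I_0(kr)K_0(kr)/(2\pi)$. Schur's test applied to $JJ^*$ gives, for every $k>0$,
$$\int u^2d\sigma_r\le I_0(kr)K_0(kr)\,\mathcal E[u],\tag{21}$$
and the constant tends to $0$ as $r\to\infty$. Hence
$$\mu=-\sigma_1+\sum_{j\ge1}2^{-j}\sigma_{r_j}$$
is admissible and has mass zero whenever $2=r_1<r_2<\cdots$.

Suppose $r_1,\dots,r_n$ have been chosen. The partial sum $\mu_n$ has compact support and negative mass. By Theorem 3(b), we can choose $\alpha_n<1/n$ with $2\alpha_n\int u^2d\mu_n\le\|\nabla u\|^2$ for all $u\in H^1$.

Put $k^2=\varphi(\alpha_n)$. By (21), we can choose $r_{n+1}$ so large that $2\alpha_n\int u^2d\sigma_r\le\mathcal E[u]$ for all $r\ge r_{n+1}$. Then
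$$\alpha_n\int u^2d\mu\le\tfrac12\|\nabla u\|^2+\tfrac12\mathcal E[u].$$
For large $n$ this gives $\lambda(\alpha_n)\ge-\varphi(\alpha_n)$, while $\lambda(\alpha_n)<0$ by Theorem 3(a). ∎

## 8. Proof of Theorem 5

Let $L=L(\alpha)$ be as in §4, and let $\psi=h+w$ be the eigenfunction from Lemma 3. Minimality gives $Q[w]=\alpha\int hw\,d\mu$, so $\mathcal E[w]\le4\alpha^2b_L$. Therefore $\|w\|_\nu\le C\alpha\beta_L(\nu)\to0$. Thus $\psi\to1$ in $L^2(\nu)$ and $\int\psi\,d\mu\to m$.

By Plancherel's theorem, $\|kG_k\|=(4\pi)^{-1/2}$ and $\|kG_k(\cdot-y)-kG_k\|=\omega(k|y|)$, where
$$\omega(s)^2\le C\int_{\mathbb R^2}\frac{\min(1,s^2|p|^2)}{(1+|p|^2)^2}\,dp\le Cs^2\ln(1+s^{-2}).$$
Since $\psi=\alpha G_k*(\psi\mu)$, Minkowski's inequality gives
$$\Big\|\frac k\alpha\psi-\Big(\int\psi\,d\mu\Big)kG_k\Big\|\le\int\omega(k|y|)\,|\psi(y)|\,d\nu(y).\tag{22}$$
After normalization, the error in the theorem is at most a constant times the right side of (22).

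If $\int|y|^2d\nu<\infty$, Cauchy–Schwarz bounds the right side by $CkL^{1/2}$. By Theorem 1(c), this is $O(\alpha^{-1/2}e^{-\Lambda})$.

In general, put $\chi(x)=\min(1,k|x|)^{1/2}$. Since $\omega(k|x|)\le C\chi(x)$, it suffices to prove $\|\chi\psi\|_\nu=o(\alpha)$. From $\chi(x)\le\chi(y)+\chi(x-y)$ we obtain
$$|\chi\psi|(x)\le\alpha\int G_k(x-y)|\chi\psi|(y)\,d\nu(y)+\alpha\int(\chi G_k)(x-y)|\psi(y)|\,d\nu(y).$$
The kernel $\chi G_k$ is uniformly bounded and tends to $0$ pointwise. So the second term is $o(\alpha)$ in $L^2(\nu)$.

For the first term, use $G_k(x)\le C(\ln^-|x|+L)$ and $\alpha L=O(1)$. For every $r$, its norm is at most
$$C\alpha\|\chi\psi\|_\nu+C\int|\chi\psi|\,d\nu\le C\big(\alpha+\nu(\{|x|>r\})^{1/2}\big)\|\chi\psi\|_\nu+C(kr)^{1/2}.$$
Fix $r$ so large that the coefficient of $\|\chi\psi\|_\nu$ is below $\frac12$ for small $\alpha$. Since $k^{1/2}=o(\alpha)$, absorbing that term gives $\|\chi\psi\|_\nu=o(\alpha)$. ∎
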